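\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Uniqueness of projective measures]{Moduli of continuity and uniqueness of projective measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A50, 37D35, 37F15, 60G10}
\keywords{$g$-measures, path measures, transfer operator, modulus of continuity, error correction}

\begin{abstract}
A positive weight $g$ on the inverse branches of the shift defines a random walk on backward orbits. We determine all moduli of continuity which force this walk to have a single stationary measure. For an alphabet of at least four letters and any non-increasing null sequence $(v_n)$, every weight with variations $O(v_n)$ has a unique $g$-measure if and only if $\liminf_n(\log n)^{-1}\sum_{k\le n}v_k^2=0$. The criterion carries over, in integral form, to Cantor Julia sets of polynomials.
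\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dutkay and Jorgensen \cite{DuJo07} showed that a quasi-invariant measure on the backward orbits of a finite-to-one map splits into two pieces: a measure for the starting point, and a random walk along the inverse branches. The walk is governed by one weight function. In applications to wavelets and Julia sets it is the weight that is prescribed, so one wants to know when the walk determines the measure. For invariant measures on the shift this is the uniqueness problem for $g$-measures, which goes back to Doeblin and Fortet \cite{DoFo37} and Keane \cite{Kea72}. It has mostly been studied in terms of the variations $\var_n\log g$, which measure how strongly the next step depends on the past beyond distance $n$.

We settle this form of the problem up to constant factors. Let $v_n$ decrease to $0$, with no further regularity assumed. Our main result, Theorem \ref{th:main}, says that on four or more letters the bound $\var_n\log g=O(v_n)$ forces uniqueness if and only if
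\begin{equation}\label{eq:crit}
\liminf_{n\to\infty}\ \frac1{\log n}\sum_{k=1}^n v_k^2=0 .
\end{equation}

Uniqueness was proved for summable variations in \cite{DoFo37}, under a weaker condition by Berbee \cite{Ber87}, and for square summable variations by Johansson and \"Oberg \cite{JoOb03}. Johansson, \"Oberg and Pollicott \cite{JOP12} introduced a block coupling which covers $\var_n\log g=o(n^{-1/2})$; see also \cite{Hul19}. The sufficiency of \eqref{eq:crit} is an application of their method. Berger, Conache, Johansson and \"Oberg \cite{BCJO} obtained uniqueness when $\limsup\sqrt n\,\var_n\log g<2$. In the other direction, Bramson and Kalikow \cite{BrKa93} gave the first positive weight with several $g$-measures, and Berger, Hoffman and Sidoravicius \cite{BHS18} gave examples with variations in $\ell^p$ for each $p>2$.

Our contribution is the necessity of \eqref{eq:crit} for arbitrary sequences. The case $v_n=n^{-1/2}$, posed as a challenge in \cite{BCJO}, is one instance. But the criterion does not describe a pointwise rate. For example, let $v_n=n_k^{-1/3}$ for $n_{k-1}<n\le n_k$, where $n_1$ is large, $n_{k+1}=\lceil\exp(a_kn_k^{1/3})\rceil$ and $a_k\ge1$. Then uniqueness is forced exactly when $(a_k)$ is unbounded. So there are weights with several $g$-measures whose variations are $O(\exp(-n^{1/4}))$ along a subsequence.

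The difficulty lies in long ranges of distances where $v_n$ is far below $n^{-1/2}$. Letters at such a distance $n$ bias the present too slightly for the bias to be detected within $n$ steps. Information from the remote past can cross such a range if the letters are summed over much longer times, by a counter which is stored in the dependence of shorter range. Crossing a range that ends at $N$ takes a counter with $O(\log N)$ digits. We show that the dependence at distances up to $n$ can reliably store a constant times $\sum_{k\le n}v_k^2$ digits, however this sum is spread over the scales. Comparing the two quantities gives \eqref{eq:crit}.

The storage is built as a hierarchy of error-correcting simulations, in the spirit of Tsirelson \cite{Tsi78} and G\'acs \cite{Gac86}. We also borrow the undoing of errors by feedback from Schulman \cite{Sch96}, cumulative sum tests from Page \cite{Pag54}, residue codes \cite{GRS00}, and the use of an independent coordinate for markers from \cite{BHS18}. That coordinate is the reason for four letters. We do not prove necessity for two or three letters, and we do not determine the critical constant asked for in \cite{JOP12,BCJO}.

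\section{Weights and measures}

Let $S$ be an alphabet with $d$ letters, let $X=S^{\bn}$, and let $r$ be the shift. The preimages of $x$ are the points $ax$, $a\in S$. A \emph{weight} is a continuous function $g:X\to(0,1)$ with $\sum_a g(ax)=1$. It plays the part of the function $\Delta$ in \cite{DuJo07}. The path measure $P_x$ is the law of the walk which starts at $x$ and moves from $y$ to $ay$ with probability $g(ay)$. We think of $y$ as the past, most recent letter first, and of $a$ as the next letter.

A probability measure $\mu$ on $X$ is a \emph{$g$-measure} if
\begin{equation}\label{eq:gm}
\int_X\sum_{a\in S}g(ax)f(ax)\,d\mu(x)=\int_X f\,d\mu\qquad(f\in C(X)).
\end{equation}
This is the case $V=1$ of \cite[Theorem 3.1]{DuJo07}. By \cite[Theorem 3.4]{DuJo07}, the invariant measure on backward orbits which lies over $\mu$ is $\int P_x\,d\mu(x)$. So the path measures determine this projective measure exactly when there is only one $g$-measure.

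Every weight has a $g$-measure. If weights $g_n$ converge uniformly to a weight $g$, then weak limits of $g_n$-measures are $g$-measures, by \eqref{eq:gm}. We write
\[
\var_n f=\sup\{|f(x)-f(y)| : x_i=y_i\text{ for }1\le i\le n\}.
\]
Logarithms are to base $2$, except in relative entropies.

\section{Uniqueness}

The following proof is the block coupling of \cite{JOP12}.

\begin{proposition}\label{pr:uniq}
If $v_n=\var_n\log g$ satisfies \eqref{eq:crit}, then there is only one $g$-measure.
\end{proposition}

\begin{proof}
Fix $0<\rho<1/4$, and choose $k_0$ with $v_k\le\rho$ for $k\ge k_0$. Given $n>k_0$, cut $[k_0,n)$ into consecutive blocks, so that $\sum v_k^2$ is at most $2\rho^2$ on each block and at least $\rho^2$ on each but the last. There are $m\le1+\rho^{-2}\sum_{k\le n}v_k^2$ blocks.

If two pasts agree in $k$ letters, the two laws of the next letter have relative entropy at most $2v_k^2$. Suppose $[k,l)$ is a block. By the chain rule and Pinsker's inequality, the next $l-k$ letters can then be coupled so as to agree with probability at least $1-2\rho$.

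Couple two walks by repeated attempts. An attempt first tries to make $k_0$ letters agree, which succeeds with probability at least $p=(\min g)^{k_0}$. It then goes through the blocks in order, and stops after the first block that fails, or after the last block. Given the past, let $L$ be its expected length. Then $L\ge p(1-2\rho)^m n$, and the expected number of disagreements in the attempt is at most $k_0+2\rho L$. So the expected long-run frequency of disagreements is at most
\[
2\rho+\frac{k_0}{p(1-2\rho)^m n}.
\]
By \eqref{eq:crit}, the second term tends to $0$ along a subsequence of $n$. Hence any two stationary walks can be coupled with an arbitrarily small frequency of disagreements, and so they have the same law.
\end{proof}

\section{Machines}\label{sec:mach}

In this section the alphabet is $\{-1,1\}\times\{0,1\}$. We write $(\xi_t,\zeta_t)$ for the letter produced at time $t$, and $\cF_t$ for the $\sigma$-algebra of the letters before $t$. Given $\cF_t$, the \emph{public bit} $\zeta_t$ is fair and independent of $\xi_t$, and $\xi_t$ has mean $b_t$. A weight is specified by giving the drift $b_t$ as a function of the past.

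\subsection{Levels and pulses}

The drift is a sum of contributions from \emph{levels} $j\ge1$. Level $j$ has amplitude and duration
\[
u_j=2^{-7j},\qquad T_j=2^{21+14j},\qquad\text{so that}\quad u_j^2T_j=2^{21}.
\]
We are given a set of multiples of $3$, the \emph{main levels}. Each main level $j$ has a \emph{capacity} $C_j\ge2^{30}$, which is a power of two. We put $N_j=N_{j+1}=N_{j+2}=C_jT_j$, and we assume that
\begin{equation}\label{eq:grow}
N_j\ge2^{10}N_i\qquad\text{for main levels } i<j .
\end{equation}
Levels for which $N_j$ is not defined are never used.

A \emph{rule} for level $j$ decides at each time $t$, from the preceding $N_j$ letters, whether to request a pulse and with which sign $\sigma$. A request is granted if the same level made no request in $(t-2T_j,t)$. It then adds $\sigma u_j$ to the drift during $[t,t+T_j)$, and $-\sigma u_j$ during $[t+T_j,t+2T_j)$.

Whatever the rules and the past, pulses of one level do not overlap, and $|b_t|\le1/127$. The contribution of level $j$ depends on the last $N_j+4T_j$ letters. Its sum over any interval is at most $2u_jT_j$ in absolute value.

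A \emph{slot} of level $j$ is a stopping time $s$ at which we intend to send a pulse. It is \emph{faulty} if $|\sum_{s\le k<t}(\xi_k-b_k)|\ge u_jT_j/100$ for some $t\le s+T_j$. If a pulse of sign $\sigma$ is sent in a slot which is not faulty, then
\begin{equation}\label{eq:clean}
\Big|\sum_{s\le k<t}\xi_k-\sigma u_j(t-s)\Big|\le \frac{u_jT_j}{20}\qquad(s\le t\le s+T_j).
\end{equation}
Indeed, the lower levels contribute at most $2u_jT_j/127$, and the higher levels at most $u_jT_j/127$. So a slot carries one bit, regardless of what the other levels do.

\begin{lemma}\label{le:fault}
Consider $n$ slots, none earlier than a stopping time $t$, such that those of one level $j$ are at least $T_j$ apart. Given $\cF_t$, the probability that they are all finite and faulty is at most $\varepsilon^n$, where $\varepsilon=2^{-50}$. In particular, the probability that at least $n/20$ of them are faulty is at most $2^{-n}$.
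\end{lemma}

\begin{proof}
Fix a sign for each slot. Call a slot $s$ of level $j$ active at time $k$ if $s\le k<s+T_j$ and its sum of the $\xi-b$, taken with that sign, has not yet reached $u_jT_j/100$. Let $200\,\theta_k$ be the sum of the signed amplitudes of the active slots. At most one slot of each level is active, and the $u_j$ decrease geometrically. Hence $\sum_k\theta_k^2\le2n\,2^{21}/200^2$.

If all slots reach their thresholds, then $\sum_k\theta_k(\xi_k-b_k)\ge n2^{21}/20000$. By Hoeffding's lemma, the exponentials of the partial sums of $\theta_k(\xi_k-b_k)-\theta_k^2/2$ form a supermartingale. So this event has probability at most $\exp(-n2^{21}/40000)$. Now sum over the $2^n$ choices of signs. The last assertion follows from $2^n\varepsilon^{n/20}\le2^{-n}$.
\end{proof}

\subsection{Automata and receivers}

An \emph{automaton with $M$ bits} is a map $F:\Omega\times\bz^2\to\Omega$ with $|\Omega|\le2^M$. Its inputs will be the pairs
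\[
\iota(s,t)=\Big(t-s,\ \sum_{s\le k<t}\xi_k\Big).
\]

\begin{definition}
A \emph{machine} with memory $M$, reliability $R$ and time $\tau$ consists of a finite set of levels and, for each automaton $F$ with $M$ bits, rules for these levels and a \emph{readout}. Let $J$ be the highest main level in the set. The readout is a function of the $N_J$ letters preceding $t$. It gives a state $\omega_t\in\Omega$ and says whether $t$ is a \emph{tick}.

A time $t$ is \emph{good} if there is a tick in $[t-\tau,t)$ and, $s$ being the last one,
\[
\omega_t=F(\omega_s,\iota(s,t))\ \text{ if $t$ is a tick},\qquad \omega_t=\omega_s\ \text{ otherwise}.
\]
Other times are \emph{bad}. We require that
\begin{equation}\label{eq:mach}
\mathbb P(t+\tau\text{ is bad}\mid\cF_t)\le2^{-R}
\end{equation}
for every $t$, every past, and every choice of rules at the other levels.
\end{definition}

The machine \emph{works} on an interval if all times in it are good. Since the past in \eqref{eq:mach} is arbitrary, a machine has to recover by itself from any state. The bound extends to all times after $t+\tau$. When we describe rules and automata, we leave them arbitrary in situations that the description does not cover.

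A machine with time $\tau$ can \emph{listen} to a higher level $j$ with $T_j\ge100\tau$, as follows. Its automaton keeps a clock and the running sum $y$ of the $\xi_k$, both modulo a large power of two. A slot opens at the first tick at which the clock has reached a new multiple of $4T_j$. Level $j$, which can compute the readout, requests its pulse then. The automaton stores $y$ modulo $4u_jT_j$, to within $u_jT_j/64$. At the first tick at which the clock is at least $T_j/2$ past that multiple, it records the sign of the increment of $y$. By \eqref{eq:clean}, this is the sign that was sent, unless the slot is faulty.

While the machine works, the slots are more than $2T_j$ apart, so every request but the first is granted. We identify slots by their clock readings, and apply Lemma \ref{le:fault} to those that open before the next bad time. Besides the clock and $y$, listening costs $O(1)$ bits per level. The bits received are kept in the state for one tick, so the higher levels can recover them from the readouts in their windows.

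From now on $\alpha>0$ is a small absolute constant and $B$ is large. A \emph{$B$-zone} is a finite set of main levels, of total capacity at least $2^{16}B$, in which $C_j\le B^2$ and $T_j\le2^{\alpha B}$. In the next two lemmas all lengths of time are at most $2^{O(\alpha B)}$, and there are $O(\alpha B)$ levels. So clocks, sums and listening cost $O(\alpha B)$ bits, and a union bound over times costs a factor $2^{O(\alpha B)}$. We call the given machine the \emph{controller}.

\subsection{Memory}

The first construction enlarges the memory, at a small cost in reliability.

\begin{lemma}\label{le:mem}
Suppose we are given a machine with memory $0.99B$, reliability $B$ and time $\tau$, and a $B$-zone above it in which $T_j\ge100\tau$. Let $J$ be the highest level of the zone. Adding the zone and the level $J+1$, one obtains a machine with memory $40B$, reliability $0.9B$ and time $T_JB^3$.
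\end{lemma}

\begin{proof}
Let $j_1<\dots<j_m=J$ be the levels of the zone, and put $N=N_J$. The controller listens to all of them and to $J+1$. Its clock divides time into nested periods, those of level $j_i$ having length $P_i=N_{j_i}/8$. Write $P_i=2^{\ell_i}P_{i-1}$ and $\ell_1=0$. In each of its periods, level $j_i$ goes through $U_i=C_{j_i}/2^9$ \emph{rounds} of nine slots.

\emph{Lamps.} Form a stack of cells in the following way. For $i=1,\dots,m$, first remove the top $2\ell_i$ cells, or all cells if there are fewer. Then add $U_i$ cells, one for each round of level $j_i$. A cell which is never removed, and is not among the top $B$ cells at the end, is a \emph{lamp}. There are at least $\sum U_i-2\log P_m-B\ge100B$ lamps.

Each lamp carries a bit, which is not stored in the controller. In the ninth slot of the lamp's round, its level sends the current \emph{physical value} of the lamp. This value is defined as the bit last received in such a slot, plus, modulo $2$, the number of times that the controller has \emph{flipped} the lamp since that slot opened. A flip is merely an event visible in the controller's state. Thus a physical value changes only through a flip or a fault.

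\emph{Jobs.} To each period of each level belongs a \emph{job} $(E,x)$. The \emph{pointer} $x\ge0$ is an integer stored by the controller. The set $E$ of lamps is not stored; it lists the errors that the job has to undo. Depths are counted in the stack as it stands at the job's current round, the top cell having depth $1$.

A job of level $j_1$ starts as $(\emptyset,0)$. For $i>1$, the \emph{children} of a job of level $j_i$ are the $2^{\ell_i}$ jobs of level $j_{i-1}$ in the preceding period of level $j_i$. The job starts with the symmetric difference of their final sets, and with $x=(x'-2\ell_i)_+$, where $x'$ is their largest final pointer. While the children finish one after another, the controller keeps this value, for those finished so far, in an auxiliary pointer. A round proceeds as follows.
\begin{enumerate}
\item The first eight slots carry four commands, each carried out as it is received. The possible commands are: do nothing; increase $x$ by one; decrease $x$ by one if it is positive; flip the cell at depth $x$ if it is a lamp. A flip also toggles the membership of that lamp in $E$.
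\item The cell of this round is put on the stack, and $x$ is unchanged.
\item If this cell is a lamp and the ninth slot is received incorrectly, its membership in $E$ is toggled.
\end{enumerate}

Call a job pending if it is running, or if it has finished and its parent has yet to start. A job of level $J$ has no parent and is discarded when it ends. The \emph{logical value} of a lamp is its physical value plus, modulo $2$, the number of pending jobs whose set contains it. The operations above do not change it, unless a job of level $J$ ends with $E\ne\emptyset$.

The set of a running job of level $j_i$ is determined by the controller's states during the last $4P_i$ steps. So level $j_i$ can compute it, and level $J+1$ can compute all logical values.

\emph{A potential.} Let $h$ be the larger of $x$ and the greatest depth of a lamp in $E$, and put
\[
\Phi=|E|+2h-x .
\]
This is the number of commands needed to reach $(\emptyset,0)$: go down to depth $h$, and flip the lamps of $E$ on the way up. Each level always sends a command that lowers $\Phi$ by one, or does nothing if $\Phi=0$.

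Any command raises $\Phi$ by at most $1$. Step (2) raises it by at most $2$ and preserves $\Phi=0$. Step (3) raises it by at most $3$. So a round without faults replaces $\Phi$ by at most $(\Phi-2)_+$, and any round replaces it by at most $\Phi+9$.

The initial state of a job can be obtained by merging its children in pairs, $\ell_i$ times over. In one merger we take the symmetric difference of the sets and the larger pointer; $\Phi$ is subadditive under this operation. We then remove two cells and replace $x$ by $(x-2)_+$. As these cells are not lamps, this replaces $\Phi$ by at most $(\Phi-2)_+$.

In terms of $Z=2^\Phi-1$, a round with $f$ faulty slots and a merger satisfy, respectively,
\begin{equation}\label{eq:rec}
Z'\le\tfrac14Z+2^9f(1+Z),\qquad Z'\le\tfrac14(Z_1+Z_2+Z_1Z_2).
\end{equation}

\emph{Estimates.} Order the pointers by level, each auxiliary pointer just before the running pointer of its level. The controller stores them in unary. If their sum would exceed $0.95B$, it sets pointers to zero, starting from the last, until the rest fit. Its memory of $0.99B$ bits then suffices.

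Fix $t$, put $\tau'=T_JB^3$, and suppose that the controller works on $[t+\tau,t+\tau']$. This fails with probability at most $\tau'2^{-B}$. Call a job \emph{fresh} if it and all its descendants start after $t+N$. Call a pointer fresh if the job that it belongs to, or will start, is fresh. The fresh pointers always form an initial segment of our order. So an overflow touches them only if their own sum exceeds $0.95B$. After time $t+2N$ all pending jobs are fresh.

Until such an overflow, \eqref{eq:rec} bounds the value $Z$ of a fresh job by a polynomial in the fault indicators of its slots and those of its descendants. The polynomial has non-negative coefficients and is linear in each indicator. By Lemma \ref{le:fault}, its expectation is at most its value when all indicators equal $\varepsilon$. By induction, this value is at most $1$ at the start of a job and after each round, since $\frac14+9\cdot2^{10}\varepsilon\le1$ and $\frac34\le1$.

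If a job of level $J$ ends with $E\neq\emptyset$, then $\Phi>B$. For a fresh job this has probability at most $2^{-B}$. Next, each fresh pointer is at most a potential as above, or such a potential plus $9$. For an auxiliary pointer, replace the unfinished children by $(\emptyset,0)$. At a given time the different pointers involve disjoint sets of slots. So the product of the bounds for $2^x$ is again a polynomial of the same kind, with expectation at most $2^{O(m)}$. Hence the fresh pointers overflow at a given time with probability at most $2^{O(m)-0.95B}$.

Outside an event of probability $2^{-0.95B+O(\alpha B)}$, therefore, the jobs change no logical value during $[t+2N,t+\tau']$.

\emph{Running an automaton $F$.} Use two banks of $\lceil40B\rceil$ lamps, one of which is active. The controller remembers which, and holds a pair $\iota$. The new readout is $F(\omega,\iota)$, where $\omega$ is the logical content of the active bank.

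The controller runs through the lamps of the inactive bank in a cycle. For each lamp, level $J+1$ says $\lceil B\rceil$ times whether its logical value differs from the corresponding bit of the readout. The controller flips the lamp if the majority of the bits received says so. Such a flip enters no set $E$, so it changes the logical value. A given majority is wrong with probability at most $2^{-B}$.

The end of a cycle is a tick of the new machine. There the controller exchanges the banks and replaces $\iota$ by the sum of its own inputs since the previous such tick. A cycle takes $O(T_JB^2)$ steps. So $t+\tau'$ is good, except with probability at most $2^{-0.9B}$.
\end{proof}

\subsection{Reliability}

The second construction repairs an isolated failure of the controller. The controller cannot know that it has failed, so it has to be told.

\begin{lemma}\label{le:rel}
Suppose we are given a machine with memory $40B$, reliability $0.9B$ and time $\tau$, and two $B$-zones, the first above the machine and the second above the first. Let $I$ and $J$ be their highest levels. Suppose that $T_j\ge100\tau$ in the first zone and $T_j\ge T_IB^3$ in the second. Adding the two zones, one obtains a machine with memory and reliability $1.5B$ and time $T_JB^3$.
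\end{lemma}

\begin{proof}
\emph{The alarm.} Let $j_1<\dots<j_m=I$ be the first zone, to which the controller listens. In each slot, level $j$ votes $+1$ if the controller had a bad time in the last $N_j/2$ steps, and $-1$ otherwise. Put $H=\lceil2B\rceil$. The controller keeps integers $0\le x_1\le\dots\le x_m\le H$, which takes $H+m$ bits. At each tick it replaces $x_i$ by
\[
\min\Big(H,\ \max\big(0,\ \max_{k\le i}(x_k+e_k)\big)\Big),
\]
where $e_k$ is the vote just received from level $j_k$, or $0$ if there is none. The \emph{alarm rings} at every tick at which $x_m=H$. Put $\tau_1=2T_IB^2$. We claim that each of the following statements fails, for a given time $s$, with probability at most $2^{-2B+O(\alpha B)}$.
\begin{itemize}
\item[(a)] If $s$ is bad and the controller works on $(s,s+N_I]$, then the alarm rings in that interval.
\item[(b)] If the controller works on $[s-\tau_1,s]$, then the alarm does not ring at $s$.
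\end{itemize}

For (a), follow $x_i$ during $(s+N_{j_{i-1}}/2,\,s+N_{j_i}/2]$, starting from $s$ when $i=1$. Apart from at most two of them, the votes received there from level $j_i$ were sent as $+1$. By \eqref{eq:grow} there are at least $C_{j_i}/20$ such votes. Their total number $n$ is thus at least $10H$. As $x_i\le x_{i+1}$, the alarm rings unless at least $n/20$ of these slots are faulty. Lemma \ref{le:fault} applies.

For (b), all votes received during $[s-T_IB^2,s]$ were sent as $-1$. If $x_m=H$ at time $s$, trace the maxima backwards, until the value $0$ is chosen or the start of this interval is reached. This gives a path which collects a run of consecutive votes, possibly empty, from each level in increasing order. In the first case the votes have sum at least $H$. In the second case they have sum at least $0$, and there are at least $B^2/4-2m\ge H$ of them. In both cases the path has $n\ge H$ votes, and at least half of them come from faulty slots.

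There are at most $2^{n+m}$ choices for the lengths of the runs. Once the position of the run of level $j_{i+1}$ is known, that of level $j_i$ has at most $3T_{j_{i+1}}/T_{j_i}$ possibilities, and the top run has at most three. So there are at most $2^{n+O(\alpha B)}$ paths with $n$ votes. By Lemma \ref{le:fault}, the probability is at most $\sum_{n\ge H}2^{n+O(\alpha B)}2^n\varepsilon^{n/2}$. This proves (b).

\emph{Recovery.} Put $N=N_J$, and let $F$ have $1.5B$ bits. Normally the controller holds a state of $F$ and applies $F$ at each of its ticks. Whenever the alarm rings, it suspends this and starts, or restarts, a \emph{session}. In a session it keeps the sum of its inputs since the last alarm, and uses the time since that alarm as the clock for the second zone. Level $j$ of that zone has slots at the clock readings $4T_j,8T_j,\dots,N_j/16$. This gives more than $20B$ slots in all.

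In these slots the levels send a fixed binary code of length $\lceil20B\rceil$, with at least $2^{2B}$ words and minimum distance a quarter of the length. Such a code exists by the Gilbert--Varshamov bound. To find the message, level $j$ looks for the first bad time in the last $N_j/2$ steps. Let $s$ be the last tick before it, and $s'$ the time of the last alarm. The message consists of the state of $F$ at $s$ and of $\iota(s,s')$.

The session ends at the first tick $s''\ge s'+N/8$. The controller decodes, adds $\iota(s',s'')$ to obtain $\iota(s,s'')$, and applies $F$ with this input to the state received. All this fits into $40B$ bits.

The ticks of the new machine are the times at which the controller applies $F$, provided that it had no bad time in the preceding $N/8$ steps. The readout is the state of $F$ at the last such tick within $N/4$ steps.

\emph{Estimates.} Put $\tau'=T_JB^3$. By \eqref{eq:mach}, the probability that $[t+\tau,t+\tau']$ contains two bad times at distance at least $\tau$ is at most $\tau'^2\,2^{-1.8B}$. Exclude this event and all failures of (a) and (b). Also exclude the event that in some session, with the controller working, a twentieth of the slots used are faulty. The total probability is at most $2^{-1.5B}$.

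If the controller has worked for $N/2$ steps, then by (b) it has been out of session for the last $N/4$ steps. So $t+\tau'$ is good if there is no bad time in the last $N$ steps before it.

Otherwise the bad times form one cluster, of length less than $\tau$. The last tick $s$ before the cluster is a tick of the new machine. The alarm rings within $N_I$ steps after the cluster, and for the last time within $\tau_1$ steps after it. Since $\tau_1<T_j$ in the second zone, all requests of the final session are granted, and all its levels see the same $s$ and $s'$. So the message is decoded correctly. There is no new tick between $s$ and $s''$, and $s''\le s+N/4$ is a new tick with the correct state. Thus $t+\tau'$ is good in this case too.
\end{proof}

\subsection{Concentrated capacity}

The two lemmas need some unused levels between consecutive zones. This is too wasteful when much of the capacity lies in a few adjacent levels. In that case we build a machine directly.

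\begin{lemma}\label{le:flat}
There is an absolute constant $\delta_0>0$ with the following property. Let $\cZ$ be a set of main levels in an interval of length $\log B$, with highest level $J$. Suppose that $T_J\le2^{\alpha B}$, that $\sqrt B\le C_j\le2B$ on $\cZ$, and that the total capacity is at least $B/800$. Then there is a machine on $\cZ\cup\{J+1\}$ with memory and reliability $\delta_0B$ and time $\tau=T_JB^5$.
\end{lemma}

\begin{proof}
Let $T$ be the least $T_j$, $j\in\cZ$. Then $\tau/T\le B^{O(1)}$. We work on the interval $[t,t+\tau]$.

\emph{Markers.} Let $L\ge8$ be a power of two. Call $s$ an \emph{$L$-signal} if the public bits before $s$ end with a one followed by $1+\log L$ zeros. Call it an \emph{$L$-mark} if in addition $[s-2L,s)$ contains no $L$-signal. Signals have probability $1/(4L)$, and two of them are independent or incompatible. So a given time is a mark with probability at least $1/(8L)$. Marks are more than $2L$ apart. Hence an interval of length $5L$ contains, with probability at least $1/4$, a mark determined by the public bits in that interval.

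If $T\le B^3$, call every time a \emph{beat}. Otherwise let the beats be the $L$-marks for a power of two $L$ between $T/B^2$ and $2T/B^2$. Let $L^*$ be a power of two between $T_JB^3$ and $2T_JB^3$. A \emph{cue} is a beat such that an $L^*$-signal has occurred since the previous beat. Outside an event of probability $2^{-B}$, every subinterval of length $T/100$ contains a beat, and every subinterval of length $\tau/10$ contains an $L^*$-mark. We assume this. All levels in $\cZ$ can then recognize beats and cues.

\emph{One level.} Fix $j\in\cZ$ and put $m=m_j=C_j/2^{11}$. Let $G$ be an automaton with $m/200$ bits which makes a step at each beat. At that step it reads all letters since the previous beat, and whether the beat is a cue. We show how level $j$ simulates $G$.

The slots are the $T_j$-marks, so all requests are granted. The bit received is the sign of the sum of $\xi$ over the first $T_j$ steps. Fix a function $c(i,\omega)=\pm1$ of a residue $i$ modulo $m$ and a state $\omega$ of $G$. A \emph{track} is a run of $G$ on the actual input, together with a consecutive numbering of the slots modulo $m$. In a slot numbered $i$ it prescribes the bit $c(i,\omega)$, where $\omega$ is the state of the run at the latest slot numbered $0$.

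Consider the last $m$ slots received. Two tracks are \emph{equivalent} if they have the same numbering, and the same state at the slot numbered $0$ among these. Equivalent tracks agree from then on. Since $G$ is deterministic, inequivalent tracks use different arguments of $c$ in each of the $m$ slots.

We can choose $c$ so that inequivalent tracks always prescribe different bits in at least $m/10$ of these slots. Indeed, choose $c$ at random. A track uses $m$ distinct arguments, so at least $m/3$ of the comparisons between two tracks involve disjoint pairs of arguments. By Hoeffding's inequality, fewer than $m/10$ differences have probability at most $e^{-2m/75}$. There are at most $m^22^{m/50}$ pairs of argument sequences, so a suitable $c$ exists.

The \emph{current track} is the one that best matches the last $m$ bits received, with a fixed rule for ties. There is one exception: if a cue has occurred since the first of those slots opened, it is the track that matched best at the latest cue. Level $j$ sends the bits prescribed by the current track, and its \emph{state} is the present state of that track.

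Say that level $j$ has an \emph{accident} if, in $[t,t+\tau]$, some $m$ consecutive slots include $m/20$ faulty ones, or some interval of length $N_j/2$ has fewer than $4m$ slots. Suppose there is no accident. After time $t+N_j$, the current track can then be computed from the last $N_j$ letters. After a cue followed by $N_j$ steps without cues, the level has sent $m$ bits along one track. From then on the best match is always equivalent to that track. So the states of the level form a single run of $G$.

\emph{Accidents are rare jointly.} Fix a subset of $\cZ$. By Lemma \ref{le:fault}, all its levels have accidents of the first kind with probability at most $\prod B^{O(1)}2^{-m_j}$.

An accident of the second kind yields an interval of length $N_j/4$ with fewer than $4m_j$ slots, whose endpoints are multiples of $N_j/4$. There are $B^{O(1)}$ choices for each level. Cut the interval of level $j$ into blocks of length $5T_j$, and discard those that meet the intervals chosen for lower levels. By \eqref{eq:grow}, at least $C_j/25$ blocks remain. The remaining blocks of all levels are disjoint. So each contains a slot with probability at least $1/4$, independently of the others. By Hoeffding's inequality the joint probability is at most $\prod B^{O(1)}2^{-c'C_j}$, with an absolute constant $c'>0$.

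There are at most $2B$ subsets, and $C_j\ge\sqrt B$. So, except with probability $2^{-c''B}$, the levels without accidents hold $9/10$ of the capacity of $\cZ$.

\emph{Combining the levels.} Let $F$ have $M=\lceil\delta_0B\rceil$ bits, and regard its states as the integers in $[0,2^M)$. The automaton $G=G_j$ of each level contains a copy of one \emph{control} automaton, which is reset at every cue.

The control measures the time since the last cue. It opens a slot for level $J+1$ at each positive multiple of $4T_{J+1}$, and decodes it as in listening. It takes the majority of each $\lceil B\rceil$ consecutive slots. When it has obtained $M$ bits in this way it is \emph{ready}; this takes fewer than $L^*$ steps. At each beat it rounds times to multiples of $T/B^k$ and sums to multiples of $\sqrt T/B^k$, with no rounding if the unit is below $1$. There are only $B^{O(1)}$ beats. So for a large constant $k$ the accumulated errors do not affect decoding by \eqref{eq:clean}. The control needs $O(\log B)$ bits.

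Choose distinct primes $p_j$ with $m_j/4000\le\log p_j\le m_j/2000$. Besides the control, $G_j$ keeps the following data modulo $p_j$:
\begin{itemize}
\item an integer $\omega$ and a pair $\iota$;
\item a pair $\iota'$, to which $\iota(s,s')$ is added for consecutive beats $s<s'$;
\item the integer $\omega'$ whose binary digits are the bits obtained since the last cue.
\end{itemize}
At a cue at which the control is ready, it replaces $(\omega,\iota,\iota')$ by $(\omega',\iota',0)$.

Level $J+1$ can compute the states of all levels in $\cZ$. It takes the control state held by a majority of the capacity. It looks for $\omega\in[0,2^M)$, and $\iota$ with entries in $[-\tau,\tau]$, whose residues agree with levels holding $4/5$ of the capacity. Two solutions would agree modulo the primes of $3/5$ of the capacity. So there is at most one, if $\delta_0$ and $\alpha$ are small. The readout is $F(\omega,\iota)$, and the ticks are the cues at which the control is ready. In its slots, level $J+1$ sends the digits of the readout.

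Take $L^*$-marks in the second, third and fourth tenths of $[t,t+\tau]$, and let $s_1<s_2<s_3$ be the corresponding cues. The last cue before $s_2$ is followed by more than $L^*\ge N_J$ steps without cues. So before $s_2$ every level without accidents has begun a single run of its automaton. From $s_2$ on these levels have the same control state, and they obtain the same digits. The cue $s_3$ is a tick. After it they hold the residues of a common $\omega$, and after the next tick also those of the true $\iota$.

From then on the readout is determined by these levels. Its digits are received correctly, unless one of $B^{O(1)}$ groups of slots is half faulty. So $t+\tau$ is good, except with probability $2^{-\delta_0B}$, if $\delta_0$ is small.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{th:main}
Let $S$ have at least four letters, and let $v_1\ge v_2\ge\cdots$ tend to $0$. The following are equivalent.
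\begin{enumerate}
\item[(i)] Every weight $g$ with $\var_n\log g=O(v_n)$ has exactly one $g$-measure.
\item[(ii)] $\displaystyle\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^nv_k^2=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pr:uniq} gives (ii)$\Rightarrow$(i). Suppose that (ii) fails. It suffices to find a counterexample to (i) on four letters, since a letter can be split into several equally likely copies. We fix $\delta=\min(\delta_0,2^{-21})$, then a large constant $K$, and then a large constant $B_0$.

\emph{Step 1: capacities.} We may multiply $v$ by a constant, replace it by $\min(v,1)$, and replace finitely many initial terms by $1$. Let $n_j=\max\{n:v_n\ge u_j\}$. If $j$ is the least positive multiple of $3$ with $u_j\le v_k$, then $k\le n_j$ and $v_k\le2^{21}u_j$. Hence
\[
\sum_{k\le T_J}v_k^2\le2^{42}\sum_{3\mid j}u_j^2\min(n_j,T_J)
\le2^{63}\Big(1+\sum_{3\mid j,\ j\le J}\frac{n_j}{T_j}\Big).
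\]
As (ii) fails, we can thus make the last sum exceed any given multiple of $J$, for all $J\ge3$.

For $3\mid j$, let $C_j$ be the largest power of two with $2C_jT_j\le n_j$. Go through these $j$ in increasing order. Declare $j$ main if $C_j\ge2^{30}$ and \eqref{eq:grow} holds. A level rejected for the first reason has $C_j<2^{30}$. Those rejected for the second reason, between a main level $i$ and the next one, have total capacity at most $C_i$. So we can arrange that
\begin{equation}\label{eq:cum}
\Sigma_J:=\sum_{j\le J,\ j\text{ main}}C_j\ge KJ\quad(J\ge3),\qquad C_3\ge2B_0 .
\end{equation}

Every level $j$ in use satisfies $N_j+4T_j\le n_j$. Also $\sum_{j:\,n_j\ge n}u_j\le2v_n$. So, for every choice of rules, the weight $g=(1+\xi b)/4$ satisfies
\begin{equation}\label{eq:var}
\var_n\log g\le5v_n .
\end{equation}

\emph{Step 2: machines of every size.} For $B\ge B_0$, let $J(B)$ be the least $J$ with $\Sigma_J\ge B$. By \eqref{eq:cum}, $J(B)\le B/K+3$. We construct a machine $\cM(B)$ with memory and reliability $\delta B$. Its highest main level $J$ will satisfy $J\le J(B)$, and its time will be at most $T_JB^5$.

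Unless $J<2000B_0/K$, the machine will also have a \emph{predecessor} $\cM(B')$, where $B_0\le B'\le2B/3$, with the following properties.
\begin{itemize}
\item The time of $\cM(B')$ is at most $T_J/100$, and $T_J\le2^{\alpha\delta B'}$.
\item Either $\cM(B')$ is a part of $\cM(B)$ with a hundredth of its memory unused, or all its levels lie below those of $\cM(B)$.
\end{itemize}
If $C_{J(B)}>2B$, we use a shorter window at that level, with capacity in $[B,2B]$. This preserves \eqref{eq:grow}, since the earlier capacities are less than $B$.

\emph{Case 1: some interval of length $\log B$ in $[1,J(B)]$ has capacity at least $B/100$.} By \eqref{eq:cum}, this includes all $B\le2B_0$. Discard the levels with $C_j<\sqrt B$, which leaves at least $B/200$. If one level has capacity at least $B/800$, keep it alone. Otherwise discard the lowest levels, until their total capacity first reaches $B/800$. Lemma \ref{le:flat}, applied to the remaining set $\cZ$, gives $\cM(B)$.

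Put $B'=KJ/2000$, and suppose that $B'\ge B_0$. By \eqref{eq:cum}, $B\ge K(J-1)$, so $B'\le2B/3$. The levels below $\cZ$ have capacity at least $K(J-1)$ in the first alternative, and at least $B/800$ in the second. Both numbers exceed $B'$. So $\cM(B')$ lies below $\cZ$. Since $J(B')\le J/2000+3$, the required inequalities hold when $K$ and $B_0/K$ are large.

\emph{Case 2: there is no such interval.} Put $B'=2B/3$ and $\beta=\delta B'$. Then $\Sigma_{J(B')}\le0.68B$. Starting from $J(B')$, do the following three times: skip $\lceil\log B\rceil$ levels, and then collect main levels until their capacity reaches $B/20$. Each repetition uses at most $0.07B$, so we stay below $J(B)$.

The three sets collected are $\beta$-zones, for large $K$ and $B_0$. Each skip multiplies $T_j$ by at least $B^{14}$. Apply Lemma \ref{le:mem} to $\cM(B')$ and the first zone, leaving a hundredth of the memory unused. Then apply Lemma \ref{le:rel} with the other two zones. The result has memory and reliability $1.5\beta=\delta B$, and $\cM(B')$ is its predecessor.

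\emph{Step 3: passing one bit down.} Fix a large $B$ and a sign $\theta$. Follow predecessors to obtain $\cM_0,\dots,\cM_q=\cM(B)$, where $\cM_0$ has no predecessor. Let $\beta_i$ be the reliability of $\cM_i$, and $J_i$ its highest main level. Then $J_0$ is bounded independently of $B$, and $\beta_i\ge(3/2)^i\delta B_0$. Also $J_q\to\infty$ as $B\to\infty$, because the levels up to $J_q$ have capacity at least $B/800$.

The levels $J_i+2$ have not been used. For $i<q$, let the unused part of the memory of $\cM_i$ listen to level $J_{i+1}+2$. It sets one bit, the \emph{flag} of $\cM_i$, to the majority of each successive group of $\lceil\beta_i\rceil$ slots. For $i+1<q$, level $J_{i+1}+2$ sends the flag in the readout of $\cM_{i+1}$. Level $J_q+2$ always sends $\theta$. Give $\cM_q$ any automaton. The automata and rules of the other machines are then determined from the top down. All remaining levels are silent.

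This defines a weight $g_B^\theta$. Let $\mu_B^\theta$ be a $g_B^\theta$-measure, and consider the stationary walk. Put $L_i=20\beta_iT_{J_{i+1}+2}$ and $I_i=[-L_0-\dots-L_{i-1},0]$, with $I_0=\{0\}$.

Suppose that level $J_{i+1}+2$ sends $\theta$ throughout $I_{i+1}$, that $\cM_i$ works there, and that no group of slots there is half faulty. Then the flag of $\cM_i$ equals $\theta$ throughout $I_i$. The length of $I_{i+1}$ is $2^{O(\alpha\beta_i)}$. So by \eqref{eq:mach} and Lemma \ref{le:fault}, the last two assumptions fail with probability at most $2^{-\beta_i/2}$. By downward induction, the flag $\phi_B$ of $\cM_0$ at time $0$ satisfies
\begin{equation}\label{eq:flag}
\mu_B^\theta(\phi_B=\theta)\ge1-\sum_i2^{-\beta_i/2}\ge\tfrac34 .
\end{equation}

\emph{Step 4: the limit.} The function $\phi_B$ does not depend on $\theta$, and depends on a number of letters which is bounded independently of $B$. The weights $g_B^+$ and $g_B^-$ differ only at level $J_q+2$. Each level has only finitely many possible rules.

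So we can let $B\to\infty$ along a subsequence on which $\phi_B=\phi$ is fixed, the rule of each level is eventually constant, and $\mu_B^\pm\to\mu^\pm$ weakly. Then $g_B^+$ and $g_B^-$ converge uniformly to one weight $g$, which satisfies \eqref{eq:var}. Both $\mu^+$ and $\mu^-$ are $g$-measures. By \eqref{eq:flag},
\[
\mu^+(\phi=1)\ge\tfrac34,\qquad \mu^-(\phi=1)\le\tfrac14 .
\]
So (i) fails.
\end{proof}

On a Julia set, weights and $g$-measures are defined as before, with sums over the preimages of a point.

\begin{corollary}
Let $r$ be a polynomial of degree at least $4$, all of whose critical points escape to infinity. Let $w:(0,\infty)\to(0,\infty)$ be non-decreasing, with $w(0+)=0$. Then every weight on the Julia set of $r$ with $|g(x)-g(y)|=O(w(|x-y|))$ has a unique $g$-measure if and only if
\[
\liminf_{\epsilon\to0}\ \frac1{\log\log(1/\epsilon)}\int_\epsilon^1w(t)^2\,\frac{dt}t=0 .
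\]
\end{corollary}

\begin{proof}
On its Julia set, $r$ is expanding and conjugate to the full shift \cite{Bla84}. It is also Lipschitz there. So there are $a_1,a_2>0$ and $\lambda_1,\lambda_2\in(0,1)$ with $a_1\lambda_1^n\le|x-y|\le a_2\lambda_2^n$ whenever the codes of $x$ and $y$ agree in exactly $n$ initial letters. For any $a>0$ and $\lambda\in(0,1)$, the integral condition is equivalent to \eqref{eq:crit} for $v_n=w(a\lambda^n)$. Apply Theorem \ref{th:main} with $(a_2,\lambda_2)$ for sufficiency, and with $(a_1,\lambda_1)$ for necessity.
\end{proof}

\end{document}
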